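# Sharp depth bounds for neural quantum states of interacting lattice bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural backflow Jastrow states describe the two-dimensional Bose-Hubbard ground state very accurately, but the evidence is numerical and stops at $20\times20$ sites. We prove accuracy guarantees for this Ansatz on lattices of any size, with no occupation cutoff in the Hamiltonian. Throughout the Mott phase, the energy error per site decays exponentially with the network depth, uniformly in the lattice size $L$. A receptive field of radius $O(\ln(L/\varepsilon))$ and polynomially many parameters give a global infidelity below $\varepsilon$. The exponential law is optimal up to logarithms in the exponent, whatever the width of the network and the range of the Jastrow factor. At every interaction strength, a size-independent number $\mathrm{poly}(1/\varepsilon)$ of parameters gives an energy error $\varepsilon$ per site. The main tool is an inequality bounding all conditional correlations between occupation numbers by the one-body density matrix.

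## 1 Introduction

The Bose-Hubbard model is the basic example of a transition between a superfluid and a Mott insulator. Quantum Monte Carlo locates this transition at $U/J\simeq16.74$ on the square lattice at unit filling [1], but it does not supply a wave function. Jastrow states do, although only with qualitative accuracy [2].

Neural quantum states [3] have largely closed this gap [4, 5]. Denis and Carleo [5] dressed the occupations in a Jastrow factor with convolutional features and obtained excellent energies across the transition. They observed that the required depth appears independent of the lattice size, and they expected a finite receptive field to suffice in a gapped phase. Size-independent scaling has since been observed for other networks [6].

Much less has been proved. Yang, Soleimanifar, Bergamaschi and Preskill [7] *assume* that the conditional mutual information of the Born distribution decays exponentially. They deduce a network of quasi-polynomial width in two dimensions. For non-negative states, Hastings [8] treated chains with zero correlation length, and Lin et al. [9] bounded the entanglement of two qubits by a two-point function when *all* other qubits are measured. Aizenman and Warzel [10] related conditional decorrelation to entanglement bounds. Gapped square-lattice models have PEPS approximations of polynomial bond dimension [11], but that theorem requires a fixed local dimension and provides no efficient way to evaluate amplitudes.

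In this work, we prove the conditional decay assumed in Ref. [7] for the whole Mott phase, without perturbation theory. We reduce the network size from quasi-polynomial to polynomial, and we obtain translation-invariant states whose energy error per site is controlled uniformly in the volume. A lower bound then shows that the depth we use is nearly optimal. These are results on expressive power, and we make no claim about training.

Section 2 introduces the model and two correlation inequalities. Section 3 constructs the variational state. Section 4 contains the main theorems, and Sec. 5 concludes.

## 2 Bose Hubbard

We set $J=1$ and consider

$$\hat H=-\sum_{\langle x,y\rangle}(\hat a_x^\dagger\hat a_y+\hat a_y^\dagger\hat a_x)+\frac U2\sum_x\hat n_x(\hat n_x-1),\qquad U>0,$$

on the $L\times L$ torus, $L\ge3$, with $V=L^2$ sites and $N=V$ bosons. The ground state $\psi$ is unique, positive and translation invariant. Its energy is $E_N$, its Born distribution is $p=\psi^2$, and $g(x-y)=\langle\hat a_x^\dagger\hat a_y\rangle$. We write $|x|$ for the $\ell^1$ distance on the torus. The ideal condensate minimizes the kinetic energy and has $\langle \hat n_x(\hat n_x-1)\rangle\le1$, so the variational principle gives

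$$\mathbb E_p\,n_x^2\le2. \tag{1}$$

We assess a normalized state $\phi$ by its energy error per site and its infidelity,

$$e(\phi)=(\langle\hat H\rangle_\phi-E_N)/V,\qquad \mathcal I(\phi)=1-|\langle\psi|\phi\rangle|^2 .$$

By the *Mott phase* we mean that the charge gap satisfies

$$E_{N+1}+E_{N-1}-2E_N\ge\Delta>0. \tag{2}$$

This holds uniformly in $L$ at large $U$ [12], and numerically for all $U>16.74$ [1]. Constants $C$, $R_0$ and those implicit in $O(\cdot)$ depend only on $U$ and, where (2) is assumed, on $\Delta$.

Below, $H$, $I$, $\mathrm{KL}$ and $\mathrm{TV}$ denote Shannon entropy, mutual information, relative entropy and total variation distance.

**Proposition 1.** *For every $U>0$, all distinct sites $x,y$ and every set $S$ of other sites,*

$$I(n_x:n_y\,|\,n_S)\le t\,\bigl(3+2\ln(1/t)\bigr),\qquad t=\min\{1,\sqrt2\,g(x-y)\}.$$

**Proposition 2.** *Under (2), every excited $N$-particle state has energy at least $E_N+\Delta$, and*

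$$g(x)\le6e^{-|x|/\xi},\qquad \xi:=\max\Bigl\{1,\ 1/\ln\bigl(1+\Delta^2/(64U)\bigr)\Bigr\}.$$

The proofs are in Apps. A and B. Bosonic Lieb-Robinson bounds give only sub-exponential clustering in two dimensions [13], which would not yield the sharp depth law. Since $t(3+2\ln(1/t))\le5\sqrt t$, in the Mott phase we have, for every $S$,

$$I(n_x:n_y\,|\,n_S)\le15\,e^{-|x-y|/2\xi}. \tag{3}$$

## 3 Variational model

We first approximate $p$ by a local sampler. We then restore translation invariance and the particle number, and finally realize the result as a network.

### 3.1 Many-body Jastrow

Fix $R\ge1$. Let $B_r(x)$ be the $\ell^\infty$ ball of radius $r$ about $x$, and $B=B_R(0)$. Color the sites greedily with at most $(2R+1)^2$ colors, so that sites of equal color are at $\ell^\infty$ distance greater than $R$. Order the sites by color, and let $P_x$ be the set of sites of $B_R(x)$ preceding $x$. A *local sampler* is a distribution on $\mathbb N^V$ of the form

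$$\tilde p(n)=\prod_x\kappa_x(n_x\,|\,n_{P_x}),$$

with normalized kernels $\kappa_x$, that is positive on the $N$-particle sector. Truncated chain rules of this kind are also used in Ref. [7].

**Lemma 3.** *Under (2), there is a local sampler with $\mathrm{KL}(p\|\tilde p)\le CR^2e^{-R/2\xi}\,V$. Apart from a term proportional to $(n_x-Q+1)_+$, the function $\ln\kappa_x$ depends only on the clipped occupations $\bar n=\min(n,Q)$, where $Q=3^R$.*

*Proof.* Apply the chain rule over the predecessors of $x$ outside $B_R(x)$. Then (3) gives

$$H(n_x|n_{P_x})-H(n_x|n_{<x})\le\sum_{|z|_\infty>R}15e^{-|z|/2\xi}\le CRe^{-R/2\xi}. \tag{4}$$

Take $\kappa_x=p(\bar n_x|\bar n_{P_x})\,2^{-(n_x-Q+1)_+}$, with an arbitrary choice when the condition has probability zero. This kernel is normalized. By (1), $\mathbb E(n_x-Q+1)_+\le2/Q$. A non-negative integer variable of mean $m$ has entropy at most $(1+m)\ln(1+m)-m\ln m\le2\sqrt m$. Therefore

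$$\mathbb E_p[-\ln\kappa_x]\le H(n_x|n_{P_x})+H(n_{P_x}|\bar n_{P_x})+\frac2Q\le H(n_x|n_{P_x})+CR^2Q^{-1/2}.$$

Sum over $x$, subtract $H(n)=\sum_xH(n_x|n_{<x})$, and use (4). ∎

### 3.2 Gutzwiller projection at fixed particle number

Let $T_s$ denote translation by $s$. Averaging the *logarithm* of a local sampler gives

$$\Phi(n)=\frac1V\sum_s\ln\tilde p(T_sn)=\sum_s\varphi(T_sn),$$

where $\varphi$ is the average of the $V$ functions $\ln\kappa_x$, each recentered at the origin. It depends only on $n_B$. On the $N$-particle sector define

$$q(n)=Z^{-1}e^{\Phi(n)-\gamma Y(n)},\qquad Y(n)=\sum_xn_x^2 . \tag{5}$$

We take $\gamma=0$ if this gives $\mathbb E_qY\le\mathbb E_pY$. Otherwise we choose $\gamma>0$ so that $\mathbb E_qY=\mathbb E_pY$. This is possible because $\mathbb E_qY\to V<\mathbb E_pY$ as $\gamma\to\infty$. The construction is an information projection in the sense of Csiszár [14].

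**Lemma 4.** *If a local sampler satisfies $\mathrm{KL}(p\|\tilde p)\le\delta V$, then*

$$\mathcal I(\sqrt q)\le\delta V,\qquad e(\sqrt q)\le CR^{3/2}\delta^{1/8}.$$

The second bound holds even when $\delta V\gg1$, where the two states may be almost orthogonal.

*Proof.* Any translation-invariant distribution $r$ on the sector has $\mathbb E_r\ln\tilde p=\mathbb E_r\Phi$. Hence $\mathrm{KL}(r\|\tilde p)=\mathrm{KL}(r\|q)-\gamma\mathbb E_rY-\ln Z$. Taking $r=p$ and $r=q$, and using the choice of $\gamma$, we find

$$\mathrm{KL}(p\|q)+\mathrm{KL}(q\|\tilde p)=\mathrm{KL}(p\|\tilde p)\le\delta V. \tag{6}$$

Jensen's inequality gives $\langle\psi|\sqrt q\rangle\ge e^{-\mathrm{KL}(p\|q)/2}$, which proves the first bound.

*Local marginals.* One can sample $\tilde p$ color by color from independent random seeds, one per site. Each $n_x$ then depends only on the seeds within distance $R(2R+1)^2$.

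Let $A=B_{2R+1}(0)$, let $f(n_A)\in[0,1]$, and put $F=\sum_sf(T_sn)$. Changing one seed changes $F$ by at most $m=O(R^6)$. The bounded-differences inequality [15] gives

$$\ln\mathbb E_{\tilde p}\,e^{u(F-\mathbb E_{\tilde p}F)}\le u^2m^2V/8\qquad(u\in\mathbb R).$$

Combine this with $\mathbb E_rX\le\mathrm{KL}(r\|\tilde p)+\ln\mathbb E_{\tilde p}e^X$ and optimize over $u$. By (6), $|\mathbb E_rF-\mathbb E_{\tilde p}F|\le mV\sqrt{\delta/2}$ for both $r=p$ and $r=q$. Both are translation invariant, so

$$d:=\mathrm{TV}(p_A,q_A)\le m\sqrt{2\delta}.$$

*Energy.* Let $y$ be a neighbor of $0$, and let $\mathbf e_x$ add one boson at $x$. For a distribution $r$, set

$$h(r)=\sum_\nu\sqrt{(\nu_0+1)\,r(\nu+\mathbf e_0)}\,\sqrt{(\nu_y+1)\,r(\nu+\mathbf e_y)} .$$

On the full lattice, $h(r)=\langle\hat a_0^\dagger\hat a_y\rangle_{\sqrt r}$. Cauchy-Schwarz in the variables outside $A$ gives $h(p)\le h(p_A)$. For $q$ this is an equality, because $q(\nu+\mathbf e_0)/q(\nu+\mathbf e_y)$ depends only on $\nu_A$. Under both $p$ and $q$ we have $\mathbb En_x=1$ and $\mathbb En_x^2\le2$. Two further applications of Cauchy-Schwarz give

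$$|h(p_A)-h(q_A)|\le\sum_{x\in\{0,y\}}\Bigl(\sum_{n_A}n_x\,|p_A-q_A|\Bigr)^{1/2}\le2(8d)^{1/4}.$$

There are four directed hops per site, and the interaction energy of $q$ is at most that of $p$. Hence $e(\sqrt q)\le8(8d)^{1/4}$. ∎

### 3.3 Neural backflow Jastrow Ansatz

The Ansatz of Ref. [5] is

$$\ln\psi_\theta(n)=\sum_{x,y}\tilde n_xW_{|x-y|}\tilde n_y,\qquad\tilde n_x=n_x+\sum_\mu a_\mu h_{x,\mu}(n). \tag{7}$$

The features $h$ come from a convolutional network with $3\times3$ filters, GELU activations, residual connections and sitewise layer normalization. The *depth* is the number of layers. The *radius* counts only those layers whose filters have off-center entries. At radius $R$, the variable $\tilde n_x$ depends only on $n_{B_R(x)}$.

**Lemma 5.** *Suppose a ReLU network or a Boolean circuit of size $M$ computes $\varphi(n_B)$. Then the state $\sqrt q$ of (5) is a limit of normalized states (7) with a fixed architecture of radius $R$ and size $\mathrm{poly}(M,R)$. For the sampler of Lemma 3, depth $R+2$ and $e^{O(R^3)}$ channels suffice.*

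*Proof.* The sector is finite, so all limits below are uniform.

We have $\mathrm{ReLU}(t)=\lim_{\Lambda\to\infty}\mathrm{GELU}(\Lambda t)/\Lambda$. Using fresh channels in each layer makes the residual connections harmless. To neutralize layer normalization, add one channel holding a large constant and one holding zero. The normalizing factor then becomes independent of the input in the limit, and the next linear map undoes the shift and the rescaling. We may thus work with plain ReLU networks, which also implement Boolean gates.

The first layer computes the ramps $\mathrm{ReLU}(n_x-j)$. Their linear combinations give the indicators of clipped occupation values. Shift filters bring the whole patch to its center within $R$ layers, and pointwise layers then compute $\varphi$. For Lemma 3, one pointwise layer suffices, with one unit

$$\mathrm{ReLU}\Bigl(\sum_{v\in B}\mathbb 1[\bar n_v=\sigma_v]-|B|+1\Bigr)$$

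for each of the $(Q+1)^{|B|}$ patterns $\sigma$.

Finally, let $\tilde n_x$ be $n_x$ plus $\eta$ times the value of $\varphi$ on the patch at $x$. Take $W_j=1/(4\eta V)-(\gamma/2)\delta_{j0}$. Since $\sum_x\tilde n_x=V+\eta\Phi$, we get $\ln\psi_\theta=\text{const}+(\Phi-\gamma Y)/2+O(\eta)$. ∎

To obtain polynomial size we also need the following lemma, proved in App. C.

**Lemma 6.** *Consider a torus or an open rectangle with $V$ sites and $V$ bosons, at any $U>0$, and let $0<\eta<1$. There is a positive state $\phi$, with energy within $\eta$ of the minimum, whose marginal probabilities $\phi^2(n_S=\sigma)$ are all computed to relative error $\eta$ by a circuit of size $\mathrm{poly}(V/\eta)$. On the torus, $\phi$ is translation invariant.*

## 4 Analytical results

### 4.1 Accuracy in the Mott phase

**Theorem 1.** *Assume (2).*

*(a) For every $R\ge1$ there is a state (7) of depth at most $R+2$, with $e^{O(R^3)}$ channels independently of $L$, such that*

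$$e(\psi_\theta)\le Ce^{-R/17\xi},\qquad\mathcal I(\psi_\theta)\le CL^2e^{-R/3\xi}.$$

*(b) For every $0<\varepsilon<1$ there is a state (7) of radius $O(\ln(L/\varepsilon))$, with $\mathrm{poly}(L/\varepsilon)$ parameters, whose infidelity, total energy error and energy variance are all at most $\varepsilon$.*

*Proof.* Part (a) follows from Lemmas 3, 4 and 5.

For (b), take $\phi$ from Lemma 6. Proposition 2 gives $\mathrm{TV}(p,\phi^2)\le\sqrt{\eta/\Delta}$. Define $\kappa_x(\cdot|n_{P_x})$ on $\{0,\dots,V\}$ by normalizing the computed marginals and mixing in the uniform distribution with weight $\eta$. Averaged over $p$, its total variation distance from $p(\cdot|n_{P_x})$ is $O(\sqrt\eta)$.

For any two distributions $u$ and $v$,

$$\mathrm{KL}(u\|v)\le\mathrm{TV}(u,v)\bigl(1+\ln(1/\min v)\bigr),$$

because $a\ln(a/b)\le(a-b)(1+\ln(a/b))$ for $a\ge b$. Together with (4), this shows that Lemma 4 applies with

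$$\delta\le CRe^{-R/2\xi}+C\sqrt\eta\,\ln(V/\eta).$$

The total energy error is at most $\|\hat H-E_N\|\,\mathcal I$, and the variance is at most $\|\hat H-E_N\|^2\,\mathcal I$. On the sector, this norm is polynomial in $L$. It therefore suffices to take $R=O(\ln(L/\varepsilon))$ and $1/\eta=\mathrm{poly}(L/\varepsilon)$, and to evaluate the logarithms to precision $\eta$. Lemma 5 completes the proof. ∎

### 4.2 Necessary depth

The Jastrow factor in (7) has unlimited range, so one might hope to beat the exponential law. The obstruction is that separating $k$ holons from $k$ doublons costs a log-amplitude linear in $k$, whereas a pair potential produces a cost quadratic in $k$.

**Theorem 2.** *Assume (2), $R\ge R_0$ and $L\ge R^2$. Every state (7) of radius $R$, with any width, any number of pointwise layers and any weights, satisfies*

$$\mathcal I(\psi_\theta)\ge e^{-CR\ln^4L}.$$

*In particular, $e(\psi_\theta)\ge e^{-CR\ln^4R}$ at $L=R^2$.*

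*Proof.* If $n'$ differs from $n$ by one hop, the eigenvalue equation gives $\psi(n')\le(UN^2/2+4N)\,\psi(n)$. So one hop changes $\ln\psi$ by at most $\lambda:=\ln(UN^2/2+4N)=O(\ln L)$.

*Two clusters.* Put $k=\lceil16\xi\lambda\rceil$. Choose $5k$ points of a square grid of spacing $3R$, forming a cluster of diameter $s=O(R\sqrt k)$. Call $k$ of them acceptors $x_1,\dots,x_k$ and the other $4k$ candidates. A second, primed cluster is the translate of the first by $\ell=\lceil8\xi\lambda s\rceil$ along an axis. For large $R_0$ we have $2s\le\ell\le L/4$.

Call a configuration $n$ *good* if:

1. each cluster has at least $k$ occupied candidates;
2. $\psi(n+\mathbf e_x-\mathbf e_y)\le e^{-\ell/4\xi}\psi(n)$ for every acceptor $x$ and every occupied candidate $y$ in the other cluster.

By (1), each site is occupied with probability at least $1/2$. By (3) and Pinsker's inequality, the covariances of these events are $O(e^{-3R/4\xi})$. Chebyshev's inequality shows that condition 1 fails with probability $O(1/k+e^{-3R/4\xi})$.

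For a pair in condition 2, the mean of $\mathbb 1[n_y\ge1]\,\psi(n+\mathbf e_x-\mathbf e_y)/\psi(n)$ is at most $g(x-y)\le6e^{-\ell/2\xi}$. By Markov's inequality, condition 2 fails with probability at most $48k^2e^{-\ell/4\xi}$. Thus $p(\text{good})\ge1/2$ for large $R_0$.

*An identity obeyed by the Ansatz.* For good $n$, choose occupied candidates $y_1,\dots,y_k$ and $y'_1,\dots,y'_k$ in the two clusters. Write $\mathbf x,\mathbf x',\mathbf y,\mathbf y'$ for the four lists. For a function $f$ of configurations, let $f[\,\cdot\,;\,\cdot\,]$ be its value after adding a boson to $n$ at each site of the first argument and removing one at each site of the second. Define

$$\begin{aligned}\mathcal Df={}&f[\mathbf x;\mathbf y]+f[\mathbf x';\mathbf y']-f[\mathbf x';\mathbf y]-f[\mathbf x;\mathbf y']\\&-\sum_{i,j=1}^k\Bigl(f[x_i;y_j]+f[x_i';y_j']-f[x_i';y_j]-f[x_i;y_j']\Bigr).\end{aligned}$$

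Each $\tilde n_z$ sees at most one of the modified sites. Hence $\ln|\psi_\theta|$ is a sum of functions of at most two modified occupations. Terms involving only acceptors, or only candidates, cancel within each line. The mixed terms cancel between the two lines. Therefore $\mathcal D\ln|\psi_\theta|=0$.

*The ground state violates it.* For $f=\ln\psi$, the first line is at most $2\lambda k\ell$, since $k\ell$ hops carry $\mathbf x$ to $\mathbf x'$. Each bracket in the second line is at least $\ell/(2\xi)-2\lambda s\ge\ell/(4\xi)$. Thus $\mathcal D\ln\psi\le-k^2\ell/(8\xi)$.

The functional $\mathcal D$ has at most $8k^2$ terms. So for one of the configurations $n'$ appearing in it, $\ln\psi(n')$ and $\ln|\psi_\theta(n')|$ differ by at least $\ell/(64\xi)\ge1$, with $\psi_\theta$ normalized. This $n'$ is within $2k\ell$ hops of $n$, so

$$\bigl|\psi(n')-|\psi_\theta(n')|\bigr|\ge\tfrac12\psi(n')\ge\tfrac12e^{-2\lambda k\ell}\psi(n).$$

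At most $2^{10k}$ configurations $n$ lead to the same $n'$. Summing over good $n$ gives

$$\mathcal I(\psi_\theta)\ge\tfrac12\bigl\|\psi-|\psi_\theta|\bigr\|^2\ge2^{-10k-4}e^{-4\lambda k\ell}.$$

Finally, $\lambda k\ell=O(R\ln^{7/2}L)$, and $e\ge\Delta\,\mathcal I/V$ by Proposition 2. ∎

Suppose (2) holds for all large $L$. By Theorems 1 and 2, the depth needed for an error $\varepsilon$ per site on all large lattices is $\ln(1/\varepsilon)$, up to a constant and a power of $\ln\ln(1/\varepsilon)$.

### 4.3 Arbitrary interaction strength

Without a gap we obtain a slower rate, which is still independent of the lattice size. We use the familiar decomposition into blocks (see, e.g., Ref. [16]), with the block boundaries written into the configuration so that shared filters can find them.

**Theorem 3.** *For every $U>0$, $L\ge3$ and $0<\varepsilon<1$, there is a state (7) of radius $O(1/\varepsilon)$ with $e(\psi_\theta)\le\varepsilon$. Its number of parameters is $\mathrm{poly}(1/\varepsilon)$, independently of $L$.*

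*Proof.* Let $\ell\ge4$ be an integer of order $1/\varepsilon$. If $L<\ell$, a patch covers the torus and Lemmas 5 and 6 apply directly. Otherwise, consider all grids of rows and columns with spacings in $[\ell,2\ell]$.

In an $a\times b$ tile with coordinates $0\le i<a$ and $0\le j<b$, freeze $n=0$ where $\min(i,j)=0$. Freeze $n=2$ where $\min(i,j)=1$, except for $n=4$ at $(1,1)$. The frozen sites have mean filling one. On the remaining rectangle, place the state of Lemma 6 with $\eta=1/\mathrm{poly}(\ell)$, using the amplitudes computed by its circuit. Let $\Psi$ be the sum over all grids of these product states.

*Energy.* Restrict $\psi$ to an open $a'\times b'$ rectangle. The reduced state has mean particle number $a'b'$, and its energy is at most $a'b'E_N/V+2(a'+b')$ because $g\le1$. The ground energy of the rectangle is convex in the particle number (App. A). So the same bound holds for its ground energy at exactly $a'b'$ particles.

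Since $E_N/V\ge-4$, each tile has energy at most $ab\,E_N/V+C\ell$. The grid lines are precisely the empty rows and columns, so different grids have disjoint supports. Their cross terms in $\hat H$ are non-positive. Hence $e(\Psi)\le C/\ell$.

*Locality.* Mark a site as horizontal if the $2\ell+1$ sites of its row centered on it are empty, and define vertical marks likewise. A configuration lies in the support of $\Psi$ exactly when:

1. horizontal marks are constant along rows, and vertical marks along columns;
2. marked rows and marked columns recur with spacings in $[\ell,2\ell]$;
3. each resulting tile has the prescribed frozen values and particle number.

A circuit of size $\mathrm{poly}(\ell)$ checks these rules on patches of radius $4\ell$, with inputs clipped at $4\ell^2+1$. Let $\varphi$ equal $-\Lambda$ at a violation. Otherwise let it equal the tile's log-probability at a tile corner, and zero elsewhere. Apply Lemma 5 to $\Phi=\sum_s\varphi(T_sn)$ with $\gamma=0$, and take $\Lambda$ large. ∎

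### 4.4 Entanglement entropy

Reference [5] observed a strict area law for the Rényi-2 entropy in the Mott phase. It follows from (3).

**Corollary.** *Under (2), $S_2(A)\le C|\partial A|$ for every region $A$, where $|\partial A|$ counts the bonds leaving $A$.*

*Proof.* By Jensen's inequality, the squared overlap of $\psi$ with $\sqrt{p_A}\otimes\sqrt{p_{\bar A}}$ is at least $e^{-I(n_A:n_{\bar A})}$. The largest Schmidt weight is at least this overlap, so $S_2\le2I(n_A:n_{\bar A})$. The chain rule in both arguments and (3) give

$$S_2\le30\sum_{x\in A,\,y\notin A}e^{-|x-y|/2\xi}.$$

At most $|z|\,|\partial A|$ of these pairs have displacement $z$, so the sum is $O(|\partial A|)$. ∎

## 5 Conclusion

We have proved that the backflow Jastrow Ansatz converges exponentially in depth throughout the Mott phase, uniformly in the volume, and that this rate is essentially optimal. A logarithmic receptive field and polynomially many parameters reproduce the entire wave function. A fixed energy accuracy per site needs only a size-independent network at any coupling, including the critical point.

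Several questions remain open. Our networks are much larger than those used in practice, and the polynomial-size constructions use polynomially many pointwise layers. We do not show that stochastic reconfiguration finds the required weights. In the superfluid we prove only an $O(1/R)$ energy error, which we do not expect to be optimal. Magnetic fluxes destroy the positivity on which the proofs rely.

## A Perfect matchings and conditional correlations

Bravyi and Gosset [17] represented quantum XY ferromagnets by perfect matchings. We use a version for soft-core bosons, together with the standard switching of double-dimer paths [18].

**Representation.** Represent $\hat a_x^\dagger$ by $z_x$ and $\hat a_x$ by $\partial/\partial z_x$. For a large integer $K$, put $\tau=1/(KU)$. Let $\Sigma$ be the substitution $z_x\mapsto z_x+\tau\sum_{y\sim x}z_y$, and let

$$\Gamma(n)=\prod_x\frac{K(K-1)\cdots(K-n_x+1)}{K^{n_x}}.$$

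On each particle-number sector, $\mathsf T:=\Gamma\Sigma=1-\tau\hat H+O(\tau^2)$.

Give each site $K$ slots in every time layer. A particle moves from a slot at $x$ to a slot at $y$ in the next layer with weight $1/K$ if $y=x$, and $\tau/K$ if $y\sim x$. No two particles may share a slot. Summing over the slots produces exactly $\mathsf T$.

Split every slot into an entry and an exit vertex, joined by an edge of weight one, and let the moves run from exits to entries. The resulting graph is bipartite. We use three further notions:

- A *bundle* is the set of $K^2$ move edges between two given sites in consecutive layers.
- A *source* is an extra vertex joined to the $K$ entries of a site with weights $1/K$. It implements $z_x$ and lies on the exit side of the bipartition.
- A *sink* is an extra vertex joined to the $K$ exits of a site with weights one. It implements $\partial/\partial z_x$ and lies on the entry side.

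Place one source per site at time $-\beta$ and one sink per site at time $\beta$. Perfect matchings correspond to families of disjoint trajectories, with unused slots matched internally. Their total weight $Z$ tends to $\langle\mathbf 1|e^{-2\beta\hat H}|\mathbf 1\rangle$ as $K\to\infty$, where $\mathbf 1$ is the uniform configuration. Letting $\beta\to\infty$ afterwards turns ratios of such weights into ground-state expectations.

To measure occupations, insert a step without hopping. It contributes only a factor $\Gamma=1+O(\tau)$, and $n_x$ is the number of matched edges in its bundle at $x$. To impose $n_x=k$, replace that bundle by $k$ sinks and $k$ sources. This inserts $k!\,|k\rangle\langle k|$.

Write $Z[b\to b']$ for the total weight with an extra source at the later end of bundle $b$ and an extra sink at the earlier end of bundle $b'$. *Cutting* a move edge means replacing it by an edge to a new sink and an edge from a new source, both assigned to the matching that held the original edge. In a measuring step, this preserves the weight.

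**Cycle inequality.** Let $M,M'$ be independent random perfect matchings. Their symmetric difference is a union of disjoint alternating cycles. For distinct measuring bundles $b,b'$,

$$\mathbb P(\text{some cycle meets both }b\text{ and }b')\le2\,Z[b\to b']\,Z[b'\to b]/Z^2. \tag{8}$$

To see this, cut an edge of $b$ and an edge of $b'$ on a common cycle. This leaves two paths, each joining a new vertex at $b$ to a new vertex at $b'$. Exchange $M$ and $M'$ along one of them, chosen so that the first matching covers the source at $b$ and the second covers the sink at $b$.

Each matching now covers exactly one new vertex at $b'$. By bipartiteness, the first covers the sink and the second covers the source. The image determines the cut edges, and it determines the original pair once we specify which path was exchanged. The map therefore preserves weights and is at most two-to-one, which proves (8).

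Now take two disjoint sets of measuring bundles, and exchange $M$ and $M'$ on all cycles meeting the first set. This involution preserves the measure. It swaps the two replicas' occupations on the first set, and leaves those on the second unchanged unless a cycle meets both sets. Consequently, *the total variation distance between the joint law of the two sets of occupations and the product of its marginals is at most the probability that a cycle meets both sets.*

**Proof of Proposition 1.** Impose $n_S=\sigma$, with projector $\Pi_\sigma$, and put $g_\sigma=\langle\Pi_\sigma\hat a_x^\dagger\hat a_y\rangle/p(\sigma)$. In the limit, (8) bounds the distance of $p(n_x,n_y|\sigma)$ from the product of its marginals by

$$\min\{1,2g_\sigma^2\}\le\sqrt2\,g_\sigma .$$

Since $\sum_\sigma p(\sigma)g_\sigma=g(x-y)$, the average $t_0$ of this distance is at most $t$.

We can therefore couple $X=n_x$ to a variable $X'$ that has the same law given $n_S$, is independent of $n_y$ given $n_S$, and satisfies $\mathbb P(X\ne X')=t_0$. Then

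$$I(n_x:n_y|n_S)=H(X'|n_y,n_S)-H(X|n_y,n_S)\le H(X'|X).$$

Given $X\ne X'$, the mean of $X'$ is at most $1/t_0$, so its entropy is at most $1+\ln(2/t_0)$. The indicator of that event has entropy at most $t_0(1+\ln(1/t_0))$. Hence $H(X'|X)\le t_0(3+2\ln(1/t_0))$, and this function increases on $(0,1]$. ∎

**Convexity.** On any connected lattice, superpose a matching having $j+1$ initial sources and final sinks with a matching that omits two of each. The symmetric difference contains two open paths, each joining a source to a sink. Exchanging along the path from a specified source is an injection into pairs of $j$-particle matchings. A product of a $(j+1)$-particle and a $(j-1)$-particle amplitude is thus bounded by a sum of two products of $j$-particle amplitudes. Comparing exponential rates as $\beta\to\infty$ gives $E_{j+1}+E_{j-1}\ge2E_j$.

## B Holon-doublon confinement

We prove Proposition 2. Put $\mu=(E_{N+1}-E_{N-1})/2$ and $\hat{\mathcal K}=\hat H-E_N-\mu(\hat N-N)$. By (2), $\hat{\mathcal K}\ge\Delta/2$ on the sectors $N\pm1$. Define

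$$G(x,t)=\begin{cases}\langle\hat a_xe^{-t\hat{\mathcal K}}\hat a_0^\dagger\rangle,&t>0,\\ \langle\hat a_0^\dagger e^{t\hat{\mathcal K}}\hat a_x\rangle,&t<0.\end{cases}$$

Then $0\le G(x,t)\le2e^{-\Delta|t|/2}$.

**Neutral gap.** Measure all occupations at times $0$ and $t$, and sum (8) over pairs of sites. The joint law $\psi(n')\langle n'|e^{-t\hat{\mathcal K}}|n\rangle\psi(n)$ is within $8V^2e^{-\Delta t}$ of $p\otimes p$. Let $\psi_1$ be a real normalized excited state with energy $E_N+\omega$. The function $\psi_1/\psi$ is bounded, has mean zero, and has autocorrelation $e^{-\omega t}$. Letting $t\to\infty$ gives $\omega\ge\Delta$.

**Susceptibility.** We use the double-commutator argument of Ref. [21]. With $\hat c=V^{-1/2}\sum_x\hat a_x$,

$$\sum_x\int G(x,t)\,dt=\langle\hat c\hat{\mathcal K}^{-1}\hat c^\dagger\rangle+\langle\hat c^\dagger\hat{\mathcal K}^{-1}\hat c\rangle\le\frac4{\Delta^2}\langle[\hat c,[\hat{\mathcal K},\hat c^\dagger]]\rangle=\frac{4(2U-4-\mu)}{\Delta^2}.$$

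Dropping the repulsion felt by one particle gives $E_{j+1}\ge E_j-4$, so $\mu\ge-4$. The left side is therefore at most $\chi:=8U/\Delta^2$.

**Path inequality.** The following is of Simon-Lieb type [19]; Ref. [20] proves related inequalities for dimers by switching. We claim that

$$|x|\,G(x,t)\le\sum_u\sum_{v\sim u}\int dr\;G(x-v,t-r)\,G(u,r). \tag{9}$$

Superpose a matching that has an extra source $O=(0,0)$ and an extra sink $X=(x,t)$ with a matching that has neither. The open alternating path from $O$ to $X$ contains at least $|x|$ hopping edges. Cut any one of them, in a bundle $b$, which extracts a factor $\tau$. Then exchange the matchings along the piece ending at $X$.

By bipartiteness, the first matching now covers $O$ and the new sink, while the second covers the new source and $X$. Exchanging back along the path from $X$ and gluing inverts the map. Hence

$$|x|\,Z[O\to X]\,Z\le\tau\sum_{b\ \text{hopping}}Z[O\to b]\,Z[b\to X].$$

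Multiply by $e^{\mu t}/Z^2$. As $K\to\infty$, the sum over time steps becomes an integral. At fixed $L$, each finite-$\beta$ propagator is bounded by a constant times $e^{-\Delta|t'|/2}$, where $t'$ is its time difference, uniformly in $\beta$. Dominated convergence gives (9).

**Decay.** For $\vartheta\ge0$, set

$$F(\vartheta)=\sum_xe^{\vartheta|x|}\int G(x,t)\,dt,\qquad m(\vartheta)=\sup_{x,t}e^{\vartheta|x|}G(x,t).$$

Since $|x|\le|x-v|+1+|u|$, inequality (9) gives $F'\le4e^\vartheta F^2$. Integrating, $1/F(\vartheta)\ge1/\chi-4(e^\vartheta-1)$. Thus $F\le2\chi$ up to the value $\vartheta_0$ defined by $e^{\vartheta_0}=1+1/(8\chi)$.

In this range, (9) also gives $\partial_\vartheta(e^{\vartheta|x|}G)\le8\chi e^\vartheta m(\vartheta)$. Grönwall's inequality yields $m(\vartheta_0)\le e\cdot m(0)<6$. Finally, $g(x)=G(x,0^+)$ for $x\ne0$, and $g(0)=1$. ∎

## C Complexity of the amplitudes

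We prove Lemma 6. The operator $\mathsf T_s=\Gamma^{1/2}\Sigma\Gamma^{1/2}$ is symmetric, has non-negative entries, and equals $1-\tau\hat H+O(\tau^2\,\mathrm{poly}(V))$. For a suitable $K=\mathrm{poly}(V/\eta)$, we thus have $\mathsf T_s=e^{-\tau\hat H'}$ with $\|\hat H'-\hat H\|\le\eta/4$. This tolerance also allows us to round $U$ to a rational number.

The entries of $\mathsf T_s$ for a single hop are at least $\tau/2$, and its norm is at most $2$. Any two of the at most $4^V$ configurations are within $V^2$ hops of each other. The normalized ground state of $\hat H'$ therefore has overlap $w\ge2^{-V}(\tau/4)^{V^2}$ with $|\mathbf 1\rangle$.

Let $\phi\propto\mathsf T_s^m|\mathbf 1\rangle$ with $m\ge V^2$, so that $\phi$ is positive. The function $-\frac12\ln\langle\mathbf 1|e^{-2\beta\hat H'}|\mathbf 1\rangle$ is concave and vanishes at $\beta=0$. Its derivative at $\beta=m\tau$ is $\langle\hat H'\rangle_\phi$. Hence

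$$\langle\hat H'\rangle_\phi\le\min\operatorname{spec}\hat H'+\frac{\ln(1/w)}{m\tau},$$

and $m=\mathrm{poly}(V/\eta)$ gives the required energy.

Since $\mathsf T=\Gamma^{1/2}\mathsf T_s\Gamma^{-1/2}$ and $\Gamma(\mathbf 1)=1$,

$$\phi^2(n_S=\sigma)=\frac{\langle\mathbf 1|\mathsf T^m\Pi_\sigma\mathsf T^m|\mathbf 1\rangle}{\langle\mathbf 1|\mathsf T^{2m}|\mathbf 1\rangle}.$$

By App. A, this is a ratio of permanents of non-negative matrices of polynomial size, up to known factorials and a relative error $O(\tau V^2)$ from the measuring step.

Jerrum, Sinclair and Vigoda [22] give a randomized algorithm that approximates any such permanent to relative error $\eta$, in time polynomial in the input size and in $1/\eta$. The input $(S,\sigma)$ has polynomially many bits. Taking the median of polynomially many runs therefore makes the failure probability smaller than the inverse of the number of inputs. Some fixed choice of random bits then succeeds on all inputs [23], and hard-wiring it gives the circuit. ∎
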